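\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{koro}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}^n}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\SO}{\mathrm{SO}(n)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\Large\bf Affine and Euclidean Isoperimetric Inequalities\\[1mm] without Symmetrization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.} A short proof is given of the isoperimetric inequalities that Haberl and Schuster attached to even, zonal measures on the sphere. It covers all sets of finite perimeter and all cases of equality. The Petty projection inequality, an input of the original proof, is obtained along the way from two Brenier maps, one explicit kernel, and the arithmetic-geometric mean inequality. No symmetrization and no previously known isoperimetric inequality is used.
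\end{quote}

\section{Introduction}

Petty's projection inequality \cite{Petty72} says that, among convex bodies of a given volume, ellipsoids have the largest polar projection bodies. It is affine invariant and has the Euclidean isoperimetric inequality as a corollary. Zhang \cite{Zhang} extended it to domains with piecewise smooth boundary, and Wang \cite{Wang} to sets of finite perimeter. Haberl and Schuster \cite{HS} then discovered that the Euclidean inequality and Petty's are the two ends of a whole scale of sharp inequalities, indexed by the even, zonal measures on the sphere.

The proof in \cite{HS} is a reduction, by Jensen's inequality, to Wang's theorem, and most of the difficulty lies in that theorem. Wang uses the solution of the Minkowski problem to return to convex bodies. For these, Petty had combined Minkowski's mixed volume inequality with the Busemann--Petty centroid inequality \cite{Petty61}. The latter, with its equality cases, rests on repeated Steiner symmetrization and on a characterization of ellipsoids by midpoints of chords.

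Several alternatives are known. Haddad, Jim\'enez, and Montenegro \cite{HJM} obtain affine Sobolev inequalities by combining centroid inequalities with Sobolev inequalities for general norms. This is quick, but both are taken as given. Lin \cite{Lin} symmetrizes compact sets of finite perimeter directly. Haddad and Ludwig \cite{HL} pass to the limit in a consequence of the Riesz rearrangement inequality, a tool used earlier for convex bodies by Schmuckenschl\"ager \cite{Schm}. Neither \cite{Lin} nor \cite{HL} identifies the extremal sets in Petty's inequality. All of these routes depend on symmetrization at some point.

In this article, the whole difficulty is replaced by one calculus identity. The model is Gromov's proof of the Euclidean isoperimetric inequality \cite[Appendix]{MS}, in its version with the Brenier map (see \cite{CNV,FMP}). There one transports the set onto a ball and applies the divergence theorem. We also transport the ball onto a dilate of the polar projection body, and couple the two maps through an explicit kernel. Petty's inequality then follows from a single chain of estimates, valid at once for every set of finite perimeter. Ellipsoids appear because equality forces a transport map to be affine.

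The kernel identity (Lemma \ref{kernel}) and its use in Section 5 are, to our knowledge, new. The inequalities themselves are not, and the final averaging over rotations is a condensed form of the argument in \cite{HS} (see also \cite{KS}). Apart from standard measure theory, the only result we quote is the Brenier--McCann theorem.

\section{Statement of principal results}

We work in $\R$ with $n\ge3$. The open unit ball is $B$ and its volume is $\omega_n$. As in \cite{HS}, both $|\cdot|$ and $dx$ refer to the Hausdorff measure of the appropriate dimension. A set $L$ has \emph{finite perimeter} if $1_L\in BV(\R)$; in particular, $|L|<\infty$. Its reduced boundary is $\partial^*L$ and its outer unit normal is $\nu_L$. For a convex body $K$ we write $h(K,\cdot)$ for the support function and $K^\circ$ for the polar body. The \emph{projection body} of $L$ is given by
\[
h(\Pi L,y)=\frac12\int_{\partial^*L}|y\cdot\nu_L(x)|\,dx,\qquad y\in\R.
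\]

Fix a pole $\bar e\in\Sp$. Throughout, $\mu$ is a non-zero finite Borel measure on $\Sp$ which is even and \emph{zonal}, that is, invariant under the rotations fixing $\bar e$. Such a measure is discrete precisely when it is concentrated on $\{\pm\bar e\}$. For $u=\vartheta\bar e$ with $\vartheta\in\SO$, let $Z^\mu(u)$ be the zonoid with
\[
h(Z^\mu(u),y)=\int_{\Sp}|y\cdot\vartheta v|\,d\mu(v).
\]

\noindent{\bf Definition} (\cite{HS}) \emph{For a set $L$ of finite perimeter, $\Phi^\mu L$ is the convex body with}
\[
h(\Phi^\mu L,u)=\int_{\partial^*L}h(Z^\mu(u),\nu_L(x))\,dx,\qquad u\in\Sp.
\]

This is a support function because $h(Z^\mu(u),v)=h(Z^\mu(v),u)$ for unit vectors $u,v$. We abbreviate $(\Pi L)^\circ$ and $(\Phi^\mu L)^\circ$ to $\Pi^\circ L$ and $\Phi^{\mu,\circ}L$, and we put $\infty\cdot0=0$. The main theorem of \cite{HS} reads as follows.

\begin{satz}\label{thm1}
Every set $L\subseteq\R$ of finite perimeter satisfies
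\[
|\Phi^{\mu,\circ}L|\,|L|^{n-1}\le\left(\frac{\omega_n}{2\omega_{n-1}\,\mu(\Sp)}\right)^{n}.
\]
Up to null sets, equality holds exactly for the Euclidean balls if $\mu$ is not discrete, and exactly for the ellipsoids if $\mu$ is discrete.
\end{satz}

For uniform $\mu$ this is the Euclidean isoperimetric inequality, and for discrete $\mu$ it is Petty's. The second result of \cite{HS} places all other cases between these two. It is stated there for sets with nonempty interior, but positive volume suffices.

\begin{satz}\label{thm2}
If $\mu(\Sp)=\frac12$ and $L$ is a set of finite perimeter with $|L|>0$, then
\[
\frac{n^n\omega_n^{n+1}}{\omega_{n-1}^n}\,|\partial^*L|^{-n}\le|\Phi^{\mu,\circ}L|\le|\Pi^\circ L|.
\]
The first inequality is an equality exactly when $\Phi^\mu L$ is a ball, and the second exactly when $\mu$ is discrete or $\Pi L$ is a ball.
\end{satz}

The core of our proof of Theorem \ref{thm1} is a direct proof of the next estimate. Its left side is the classical pairing that links projection bodies to centroid bodies (see \cite{Petty72,Lutwak}).

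\begin{satz}\label{thm3}
If $K$ is a convex body, $L$ is a set of finite perimeter, and $|K|=|L|=\omega_n$, then
\[
\int_K h(\Pi L,y)\,dy\ge\frac{n}{n+1}\,\omega_{n-1}\omega_n,
\]
and equality is possible only if $K$ is an ellipsoid.
\end{satz}

\section{Background material}

Here we collect the standard facts that will be used. For sets of finite perimeter and for second derivatives of convex functions we refer to \cite[Chapters 5 and 6]{EG}.

Let $L$ have finite perimeter and positive volume. The Gauss--Green formula
\begin{equation}\label{GG}
\int_L\dv X\,dx=\int_{\partial^*L}X\cdot\nu_L\,dx
\end{equation}
extends, by cutting off and mollifying, from $C^1_c$ fields to all bounded Lipschitz fields $X$. It shows that $2h(\Pi L,y)$ is the total variation of the derivative of $1_L$ in direction $y$:
\[
2h(\Pi L,y)=\sup\left\{\int_L y\cdot\nabla\zeta\,dx:\ \zeta\in C^1_c(\R),\ |\zeta|\le1\right\}.
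\]
This is positive for $y\ne0$, since a set of positive finite volume cannot be invariant under all translations parallel to $y$. So $h(\Pi L,\cdot)$ is a norm with unit ball $\Pi^\circ L$. A change of variables in the supremum gives
\begin{equation}\label{aff}
\Pi^\circ(AL+x)=|\det A|^{-1}A\,\Pi^\circ L,\qquad A\in\mathrm{GL}(n),\ x\in\R.
\end{equation}
Hence $|\Pi^\circ L||L|^{n-1}$ is affine invariant. Also, $h(\Pi B,\cdot)=\omega_{n-1}$ on $\Sp$.

Let $d\vartheta$ be the Haar probability measure on $\SO$, let $v\in\Sp$, and let $K$ be a convex body with the origin in its interior. Polar coordinates and Fubini's theorem, respectively, yield
\begin{equation}\label{means}
|K^\circ|=\omega_n\int_{\SO}h(K,\vartheta v)^{-n}\,d\vartheta,\qquad
\int_{\SO}h(\Pi L,\vartheta v)\,d\vartheta=\frac{\omega_{n-1}}{n\omega_n}|\partial^*L|.
\end{equation}

If $P,Q$ are positive semidefinite matrices, then $\tr(PQ)\ge0$, with strict inequality when $P$ is invertible and $Q\ne0$. The arithmetic-geometric mean inequality for the eigenvalues of $P^{1/2}QP^{1/2}$ shows that
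\begin{equation}\label{amgm}
\det P=\det Q=1\quad\Longrightarrow\quad\tr(PQ)\ge n,\ \text{ with equality only if }Q=P^{-1}.
\end{equation}

The distributional Hessian $D^2\varphi$ of a convex function $\varphi:\R\to\mathbb{R}$ is a Radon measure with values in the positive semidefinite matrices. We write $\nabla^2\varphi$ for the density of its absolutely continuous part. Both this density and the singular part are positive semidefinite.

\begin{theorem}[Brenier \cite{Brenier}, McCann \cite{Mc95}, {\cite[Theorem 4.4]{Mc97}}]\label{BM}
Let $E\subseteq\R$ be measurable and let $K$ be a convex body with $|E|=|K|>0$. There is a convex function $\varphi:\R\to\mathbb{R}$ such that $\nabla\varphi\in K$ a.e.\ in $\R$, the map $\nabla\varphi$ pushes Lebesgue measure on $E$ forward to Lebesgue measure on $K$, and $\det\nabla^2\varphi=1$ a.e.\ in $E$.
\end{theorem}

(To get a potential with these properties on all of $\R$, replace the usual one by the supremum of its affine minorants with slope in $K$. This does not change the gradient a.e.\ in $E$.)

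When $|L|=\omega_n$, we let $T=\nabla\varphi$ be such a map from $L$ to the closed unit ball. With a standard mollifier $\eta_\eps$, put
\[
T_\eps=(1-\eps)\,\eta_\eps*T,\qquad 0<\eps<1.
\]
Then $T_\eps$ is smooth and Lipschitz, $|T_\eps|\le1-\eps$, and $DT_\eps=(1-\eps)\,\eta_\eps*D^2\varphi$ is positive semidefinite. By the differentiation theorem for measures,
\begin{equation}\label{conv}
T_\eps\to T\quad\text{and}\quad DT_\eps\to\nabla^2\varphi\qquad\text{a.e.\ as }\eps\to0.
\end{equation}

\section{Auxiliary results}

We first introduce the kernel. For $z\in B$ and $w\in\R$, let
\[
q(z,w)=(1-|z|^2)(1-|w|^2)-(z\cdot w)^2,\qquad
k(z,w)=\frac2\pi\,\frac{\sqrt{\max\{q(z,w),0\}}}{1-|z|^2}.
\]
For $z,w\in B$, let
\[
\psi(z,w)=\frac2\pi\arcsin\frac{z\cdot w}{\sqrt{(1-|z|^2)(1-|w|^2)}}\quad\text{if }q(z,w)>0,
\]
and $\psi(z,w)=\sign(z\cdot w)$ otherwise. Both $k$ and $\psi$ are continuous, $k\ge0$, and $|\psi|\le1$.

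Let $A_z$ be the linear map that fixes $z^\perp$ pointwise and contracts the direction of $z$ by the factor $\sqrt{1-|z|^2}$. Then
\begin{equation}\label{subst}
q(z,A_zw)=(1-|z|^2)(1-|w|^2),\qquad\det A_z=\sqrt{1-|z|^2}.
\end{equation}
Thus $k(z,\cdot)$ is positive exactly on the ellipsoid $A_zB\subseteq B$, and its integral does not depend on $z$:
\begin{equation}\label{mass}
\int_Bk(z,w)\,dw=\frac2\pi\int_B\sqrt{1-|w|^2}\,dw=\frac{\omega_{n+1}}{\pi}=\frac{2\omega_{n-1}}{n+1}.
\end{equation}

\begin{lem}\label{kernel}
If $g:\R\to\mathbb{R}$ is convex and Lipschitz, then the vector field
\[
V(z)=\int_B\psi(z,w)\,\nabla g(w)\,dw
\]
is of class $C^1$ on $B$, and
\[
DV(z)=\int_Bk(z,w)\,dD^2g(w).
\]
In particular, $DV(z)$ is positive semidefinite.
\end{lem}

\begin{proof}
Where $q>0$, differentiation gives
\begin{equation}\label{key}
\nabla_z\psi=\frac2\pi\,\frac{(1-|z|^2)\,w+(z\cdot w)\,z}{(1-|z|^2)\sqrt q}=-\nabla_wk,
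\end{equation}
and where $q<0$ both gradients vanish. The lemma follows from (\ref{key}) by an integration by parts, which we now justify.

By (\ref{subst}), we have $\int_{A_zB}q^{-1/2}\,dw=\int_B(1-|w|^2)^{-1/2}\,dw<\infty$. So the gradients in (\ref{key}) are integrable in $w$, with a bound that is locally uniform in $z$. For $z,w\in B$, the function $q$ is a strictly concave quadratic in either variable, and hence vanishes at most twice on any line. Since $\psi$ and $k$ are continuous, the fundamental theorem of calculus therefore applies to them along lines. In particular, $k(z,\cdot)\in C_c(\R)\cap W^{1,1}(\R)$. By mollification, such a function is an admissible test function for the derivative of the bounded field $\nabla g$.

Consequently, for $z,\,z+te\in B$, Fubini's theorem and (\ref{key}) yield
\begin{align*}
V(z+te)-V(z)&=-\int_0^t\!\int_B\big(e\cdot\nabla_wk(z+se,w)\big)\,\nabla g(w)\,dw\,ds\\
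&=\int_0^t\left(\int_Bk(z+se,w)\,dD^2g(w)\right)e\,ds.
\end{align*}
The matrix in parentheses depends continuously on the point $z+se$, and the claim follows.
\end{proof}

\noindent{\bf Remark.} The following is only motivation. One wants a function $|\psi|\le1$ that equals $\sign(z\cdot w)$ for $|z|=1$ and whose $z$-gradient is also a $w$-gradient. The compatibility conditions are John's ultrahyperbolic equations \cite{John}. The solution above is the mean of $\sign(\tilde z\cdot\tilde w)$ over all unit vectors $\tilde z,\tilde w\in\mathbb{R}^{n+2}$ that project to $z$ and $w$.

\medskip

Our second lemma is needed only for the equality cases. It is De Giorgi's uniqueness theorem \cite{DG} for the Euclidean isoperimetric problem. We include a transport proof (compare \cite{FMP}), so that no case of Theorem \ref{thm1} is assumed.

\begin{lem}\label{ball}
If $L$ is a set of finite perimeter with $|L|=\omega_n$ and $|\partial^*L|=n\omega_n$, then $L$ is a ball up to a null set.
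\end{lem}

\begin{proof}
By (\ref{GG}),
\[
n\omega_n=|\partial^*L|\ge\int_{\partial^*L}(1-|T_\eps|)\,dx+\int_L\tr DT_\eps\,dx.
\]
By Fatou's lemma, (\ref{conv}), and (\ref{amgm}), the lower limit of the last integral is at least $\int_L\tr\nabla^2\varphi\,dx\ge n\omega_n$. Hence $\nabla^2\varphi$ is the identity a.e.\ in $L$, the boundary integral tends to $0$, and $\int_L\tr DT_\eps\,dx\to n\omega_n$. The operator norm satisfies $\|DT_\eps\|\le\tr DT_\eps$, so generalized dominated convergence gives $\|DT_\eps\|\to1$ in $L^1(L)$.

Apply (\ref{GG}) to $(1-|T_\eps|)X$, where $X\in C^1_c(\R,\R)$, and let $\eps\to0$. For the function $r=(1-|T|)1_L$ we obtain
\[
\left|\int_{\R}r\,\dv X\,dx\right|\le\int_{\R}|X|\,dx.
\]
So $r$ has a $1$-Lipschitz representative. It is integrable, and thus tends to $0$ at infinity. Its supremum is $1$, because $T$ transports $L$ onto $B$. It therefore equals $1$ at some point $x_0$ and is positive on $x_0+B$. Hence $x_0+B\subseteq L$ up to a null set, and the two sets have the same volume.
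\end{proof}

\section{Proof of the main results}

We prove Theorem \ref{thm3} first and read off Petty's inequality. Theorems \ref{thm2} and \ref{thm1} then follow by averaging.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $T=\nabla\varphi$ transport $L$ onto $B$ and let $\nabla g$ transport $B$ onto $K$, as in Theorem \ref{BM}. Let $V$ be the field of Lemma \ref{kernel}. Since $|\psi|\le1$, we have for all $z\in B$ and $\nu\in\Sp$,
\[
V(z)\cdot\nu\le\int_B|\nabla g(w)\cdot\nu|\,dw=\int_K|y\cdot\nu|\,dy.
\]
Take $z=T_\eps(x)$ and $\nu=\nu_L(x)$, and integrate over $\partial^*L$. The field $V\circ T_\eps$ is bounded and Lipschitz, so (\ref{GG}) gives
\[
2\int_Kh(\Pi L,y)\,dy\ge\int_{\partial^*L}V(T_\eps)\cdot\nu_L\,dx=\int_L\tr\big(DV(T_\eps)\,DT_\eps\big)\,dx.
\]
The last integrand is non-negative, and $T(x)\in B$ for a.e.\ $x\in L$. We let $\eps\to0$, using (\ref{conv}) and Fatou's lemma. Then we insert the formula for $DV$, discard the singular part of $D^2g$, and apply (\ref{amgm}) and (\ref{mass}):
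\begin{align}
2\int_Kh(\Pi L,y)\,dy&\ge\int_L\tr\big(DV(T(x))\,\nabla^2\varphi(x)\big)\,dx\notag\\
&\ge\int_L\int_Bk(T(x),w)\,\tr\big(\nabla^2g(w)\,\nabla^2\varphi(x)\big)\,dw\,dx\label{c1}\\
&\ge n\int_L\int_Bk(T(x),w)\,dw\,dx=\frac{2n}{n+1}\,\omega_{n-1}\omega_n.\label{c2}
\end{align}
This is the asserted inequality.

Suppose that equality holds, and consider $D^2g$ on the ellipsoid $A_{T(x)}B$, where $k(T(x),\cdot)$ is positive. For a.e.\ $x\in L$, equality in (\ref{c1}) shows that it has no singular part there, and equality in (\ref{c2}) shows that its density there is the constant matrix $\nabla^2\varphi(x)^{-1}$. Since $T$ transports $L$ onto $B$, we can choose such points $x$ with $|T(x)|$ arbitrarily small. As $A_zB\supseteq\sqrt{1-|z|^2}\,B$, the measure $D^2g$ is a constant matrix times Lebesgue measure on all of $B$. Thus $\nabla g$ is affine on $B$, and $K$ is an ellipsoid.
\end{proof}

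\begin{koro}[Petty projection inequality]\label{petty}
If $L$ has finite perimeter and $|L|>0$, then
\[
|\Pi^\circ L|\,|L|^{n-1}\le(\omega_n/\omega_{n-1})^n,
\]
with equality exactly when $L$ is an ellipsoid up to a null set.
\end{koro}

\begin{proof}
By (\ref{aff}), ellipsoids give equality, and we may assume that $|L|=\omega_n$. Choose $\lambda>0$ such that $K=\lambda\Pi^\circ L=\{y:h(\Pi L,y)\le\lambda\}$ has volume $\omega_n$. By homogeneity,
\[
\int_Kh(\Pi L,y)\,dy=\frac n{n+1}\,\lambda\,\omega_n.
\]
Theorem \ref{thm3} gives $\lambda\ge\omega_{n-1}$, that is, $|\Pi^\circ L|=\omega_n\lambda^{-n}\le\omega_n\omega_{n-1}^{-n}$.

If equality holds, then $K$ is an origin-symmetric ellipsoid. After applying a map from $\mathrm{SL}(n)$ to $L$, we may assume by (\ref{aff}) that $K$ is the unit ball. Then $h(\Pi L,\cdot)=\omega_{n-1}$ on $\Sp$, so $|\partial^*L|=n\omega_n$ by (\ref{means}). By Lemma \ref{ball}, $L$ is a ball.
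\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $2\mu$ is a probability measure. By the definitions and Fubini's theorem,
\begin{equation}\label{avg}
h(\Phi^\mu L,\vartheta\bar e)=\int_{\Sp}h(\Pi L,\vartheta v)\,2\,d\mu(v),\qquad\vartheta\in\SO.
\end{equation}
We apply Jensen's inequality for $t\mapsto t^{-n}$ twice, first to the integral over $\SO$ and then to (\ref{avg}):
\begin{align*}
\left(\int_{\SO}h(\Phi^\mu L,\vartheta\bar e)\,d\vartheta\right)^{-n}
&\le\int_{\SO}h(\Phi^\mu L,\vartheta\bar e)^{-n}\,d\vartheta\\
&\le\int_{\Sp}\int_{\SO}h(\Pi L,\vartheta v)^{-n}\,d\vartheta\;2\,d\mu(v).
\end{align*}
By (\ref{means}) and (\ref{avg}), these three terms, multiplied by $\omega_n$, are the three terms of the theorem.

The first inequality is an equality exactly when $h(\Phi^\mu L,\cdot)$ is constant on $\Sp$. By continuity, the second is an equality exactly when, for every $\vartheta$, the function $v\mapsto h(\Pi L,\vartheta v)$ is constant on the support of $\mu$. This holds if $\mu$ is discrete, since $h(\Pi L,\cdot)$ is even, and it holds if $\Pi L$ is a ball.

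Conversely, suppose that it holds and that $\mu$ is not discrete. The support of $\mu$ then contains a sphere $\{v\in\Sp:v\cdot\bar e=t\}$ with $|t|<1$. Since $n\ge3$, any two sufficiently close points of $\Sp$ lie on a common rotated copy of this sphere. So $h(\Pi L,\cdot)$ is locally constant on $\Sp$, and $\Pi L$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $|L|=0$, the left side is $0$. Let $|L|>0$ and rescale $\mu$ so that $\mu(\Sp)=\frac12$. By Theorem \ref{thm2} and Corollary \ref{petty},
\[
|\Phi^{\mu,\circ}L|\,|L|^{n-1}\le|\Pi^\circ L|\,|L|^{n-1}\le(\omega_n/\omega_{n-1})^n.
\]
Equality holds throughout exactly when $L$ is an ellipsoid up to a null set and, in addition, $\mu$ is discrete or $\Pi L$ is a ball. By (\ref{aff}), the polar projection body of an ellipsoid is homothetic to that ellipsoid. So it is a ball exactly when the ellipsoid is one.
\end{proof}

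\section{Application to Sobolev inequalities}

The analytic form of Theorem \ref{thm1}, which is \cite[Theorem 3]{HS}, can also be obtained without the Minkowski problem, by the classical level set argument of Federer--Fleming and Maz'ya. For $f\in BV(\R)$, let $\sigma_f$ be the density of $Df$ with respect to $|Df|$.

\begin{koro}
If $f\in BV(\R)$ is not $0$ a.e., then
\[
\left(\int_{\Sp}\left(\int_{\R}h(Z^\mu(u),\sigma_f)\,d|Df|\right)^{-n}du\right)^{-1/n}
\ge\frac{2\omega_{n-1}\,\mu(\Sp)}{n^{1/n}\omega_n}\,\|f\|_{\frac n{n-1}},
\]
with equality exactly for the multiples of characteristic functions of the extremal sets of Theorem \ref{thm1}.
\end{koro}

\begin{proof}
Put $L_t=\{f>t\}$ for $t>0$ and $L_t=\{f<t\}$ for $t<0$. By the coarea formula \cite[Theorem 3.40]{AFP}, the inner integral equals $\int_{\mathbb{R}}h(\Phi^\mu L_t,u)\,dt$. Denote the constant on the right by $c$. Minkowski's inequality for the exponent $-n$ and Theorem \ref{thm1} bound the left side from below by
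\[
\int_{\mathbb{R}}\big(n\,|\Phi^{\mu,\circ}L_t|\big)^{-1/n}\,dt\ge c\int_{\mathbb{R}}\|1_{L_t}\|_{\frac n{n-1}}\,dt\ge c\,\|f\|_{\frac n{n-1}}.
\]
The last step is the triangle inequality for $|f|=\int_{\mathbb{R}}1_{L_t}\,dt$. Equality in it forces almost all of the non-null sets $L_t$ to coincide. Since $L_s\cap L_t=\emptyset$ for $s<0<t$, the function $f$ is then a multiple of a characteristic function. For such functions the statement is Theorem \ref{thm1}.
\end{proof}

The $L_p$ extensions in \cite{HS} are separate results and are not treated here.

\end{document}
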